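\documentclass[a4paper]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\DeclareMathOperator{\median}{median}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{{\mathbb R}}
\newcommand{\MSAT}{\ensuremath{{\mathcal M}\text{-2SAT}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Reliable Paths and Median-Closed Constraints]{A tight quasi-polynomial lower bound for \\ reliable shortest paths and \\ median-closed fractional-linear constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the \emph{reliable shortest path problem} the edges of a graph have independent normally distributed lengths, and we look for a path that is most likely to meet a given deadline. An algorithm with running time $n^{O(\log n)}$ has been known since 2006. Our main result is that there is no algorithm with running time $n^{o(\log n)}$ unless the exponential time hypothesis (ETH) fails, and no polynomial-time algorithm unless $\mathrm{FPT}=\mathrm{W}[1]$. This holds in planar graphs, and also for the mean-risk and the minimum-product path problem.
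We prove the same lower bounds, and a matching upper bound, for Stade's satisfiability problem for piecewise fractional-linear constraints on two variables. These constraints are preserved by the \emph{median}, and a single non-linear one suffices for hardness. For example, under ETH the constraint satisfaction problem for the four relations $x \leq y$, $y=x+1$, $y=2x$, and $y=1/x$ on $[0,\infty]$ is NP-intermediate.
\end{abstract}

\maketitle

\section{Introduction}
Finding a shortest path is easy when the edge lengths are known. If they are random, then a traveller with a deadline has to take into account both the mean $\mu(P)$ and the variance $\tau(P)$ of a path $P$. For independent normally distributed lengths, the path that is most likely to meet the deadline $\Delta$ is the one that maximises $(\Delta-\mu(P))/\sqrt{\tau(P)}$. Nikolova, Kelner, Brand, and Mitzenmacher~\cite{NKBM} solved this problem in time $n^{O(\log n)}$, provided that some path meets the deadline in expectation. The same method minimises the \emph{mean-risk} objective $\mu(P)+\sqrt{\tau(P)}$ and the product $\mu(P)\tau(P)$. Fully polynomial-time approximation schemes are known as well~\cite{Nikolova,KernWoeginger,GGR}.

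To the best of our knowledge it has remained open whether any of these three problems can be solved exactly in polynomial time. They are not NP-hard unless all of NP can be solved in quasi-polynomial time. The exact algorithm enumerates vertices of the convex hull of the points $(\mu(P),\tau(P))$. There are at most $n^{O(\log n)}$ such vertices~\cite{Gusfield}, and there can be $n^{\Omega(\log n)}$~\cite{Carstensen,MulmuleyShah}, even in planar graphs~\cite{GR}. This shows that enumeration is slow, but it does not exclude a faster way to find the best vertex. For instance, parametric search optimises the \emph{ratio} of two weights in polynomial time.

A similar gap exists in constraint satisfaction. Bodirsky and Mamino~\cite{BM} gave a polynomial-time algorithm for semilinear constraints that are preserved by the median operation; these include all linear inequalities in two variables. In his work on the art gallery problem, Stade~\cite{Stade} introduced the problem \MSAT, whose constraints have the form $\pm x \leq f(\pm y)$ for increasing piecewise \emph{fractional}-linear functions $f$. They are preserved by the median, too. Stade proved that \MSAT\ is in NP and can be solved in quasi-polynomial time, which leaves open whether it is in P.

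In this paper we close both gaps, under standard complexity assumptions. The three path problems (Theorem~\ref{thm:paths}) and \MSAT\ (Theorem~\ref{thm:constraints}) are not in P unless $\mathrm{FPT}=\mathrm{W}[1]$, and under ETH they cannot be solved in time $N^{o(\log N)}$ on inputs of length $N$. In each case the exponent is optimal up to a constant factor. Some assumption is needed, since the decision problems are in NP.

The result for constraints even holds for a fixed finite language. Over finite domains every constraint satisfaction problem (CSP) is in P or NP-complete~\cite{Bulatov,Zhuk}, and it is in P if the constraints are preserved by the median~\cite{JCC}. Over infinite domains, CSPs of intermediate complexity can be obtained by encoding artificial problems~\cite{BodirskyGrohe}. We show that under ETH the CSP for the explicit structure
$$\big([0,\infty];\; x \leq y,\; y=x+1,\; y=2x,\; y=1/x\big)$$
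is NP-intermediate (Corollary~\ref{cor:intermediate}). Hence, under ETH, there is no P versus NP-hard dichotomy for finite semialgebraic languages, not even for median-closed ones.

Our starting point is the method of Bodirsky and Mamino, which builds on~\cite{Shostak,AspvallShiloach,HochbaumNaor}. They summarise a path of binary constraints by its \emph{residue}, propagate bounds with the help of the residues of cycles, and use propagation as a one-sided test for locating a variable. We use these ideas in two directions. In Section~\ref{sect:alg} they yield an algorithm for \MSAT\ with running time $N^{O(\log N)}$; that some quasi-polynomial bound holds is Stade's result. In Section~\ref{sect:limits} they yield the lower bound. The residue of a path of linear constraints is a line. If the path is closed to a cycle by one curved constraint, then the residue of the cycle excludes an interval, namely the one where the line cuts the curve. Our task is therefore to control, with a small graph, where super-polynomially many lines meet a conic. The reliable path problem asks the dual question about points and a conic.

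The new ingredient that solves both tasks is Proposition~\ref{prop:parabola}. It gives a planar graph with two weights $a,b$ in which all paths satisfy $b(P) \geq a(P)^2$, and equality can be attained precisely at the encodings of the solutions of a given finite CSP. Enforcing integrality with a parabola goes back to NP-hardness proofs for non-convex optimisation over general polytopes~\cite{PardalosVavasis,Matsui}. The threefold recursion in our graph follows the lower bounds on the number of hull vertices~\cite{Carstensen,MulmuleyShah,GR}, and the cancellation of unknown register contents is in the spirit of Ben-Or and Cleve~\cite{BenOrCleve}. What we add is that the vertices lie exactly on one conic and can be switched off by local tests.

\medskip
{\bf Outline.}
Section~\ref{sect:problems} defines the computational problems. Section~\ref{sect:parabola} contains the main construction, and Section~\ref{sect:paths} derives the lower bound for paths. The algorithm for \MSAT\ is in Section~\ref{sect:alg}, and the lower bounds for constraints are in Section~\ref{sect:limits}. Section~\ref{sect:open} lists some remaining questions.

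\section{Path Problems and Constraint Satisfaction Problems}
\label{sect:problems}

\subsection{Reliable Paths}
For a weight function $a$ on the edges of a graph and a path $P$ we write $a(P)$ for the sum of the weights on $P$. The input of the following problems is a graph with vertices $s$ and $t$, positive integer edge weights $\mu$ and $\tau$, and an integer $\Delta$. We ask for a path $P$ from $s$ to $t$ such that
\begin{align*}
\mu(P)+\sqrt{\tau(P)} & \leq \Delta && \text{(\textsc{Mean-Risk Path})}, \\
(\Delta-\mu(P))/\sqrt{\tau(P)} & \geq 1 && \text{(\textsc{Reliable Path})}, \\
\mu(P)\,\tau(P) & \leq \Delta && \text{(\textsc{Product Path})}.
\end{align*}
The first two conditions are equivalent, but they are decision versions of different optimisation problems. Lower bounds for the decision problems also apply to the optimisation problems from the introduction.

\subsection{Fractional-Linear Constraints}
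A map $x \mapsto (\alpha x+\beta)/(\gamma x+\delta)$ with integer coefficients is called \emph{fractional-linear}. Let $\mathcal M$ be the set of increasing bijections $\R \to \R$ that are fractional-linear on each of finitely many intervals covering $\R$. Such a function is given by the list of its pieces. A \emph{literal} is a variable $v$ or its negative $-v$.

\begin{definition}[Stade~\cite{Stade}]
An instance $\Phi$ of \MSAT\ consists of finitely many real variables, a compact interval with rational endpoints for each variable, and finitely many constraints $w \leq f(u)$, where $u,w$ are literals and $f \in \mathcal M$. The question is whether the variables have values in their intervals that satisfy all constraints.
\end{definition}

A relation on a linearly ordered set is \emph{median-closed} if it contains the componentwise median of any three of its tuples. The median is non-decreasing in each argument, and it commutes with every increasing and every decreasing map. So the constraints of \MSAT\ are median-closed, and so is the graph of any monotone map. For a structure $\Gamma$ with finitely many relations, $\Csp(\Gamma)$ is the problem of deciding whether a conjunction of atomic formulas is satisfiable in $\Gamma$.

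\subsection{Digit Instances}
All our reductions start from the same problem.

\begin{definition}
A \emph{digit instance} $\mathcal I$ consists of integers $k \geq 1$ and $D \geq 2$ and of relations $C_{ij} \subseteq \{0,\dots,D\}^2$ for $1 \leq i<j \leq k$. A \emph{solution} is a tuple $z \in \{0,\dots,D\}^k$ with $(z_i,z_j) \in C_{ij}$ for all $i<j$. The instance is \emph{proper} if $k \geq 2$ and all $C_{ij}$ are contained in $\{1,\dots,D-1\}^2$. A problem is \emph{digit-hard} if the satisfiability of proper digit instances has a many-one reduction to it that runs in time $2^{O(k)}D^{O(1)}$.
\end{definition}

We use two standard facts. The $k$-clique problem is $\mathrm{W}[1]$-complete~\cite{DowneyFellows}, and ETH implies that $3$-colourability of graphs with $\nu$ vertices cannot be decided in time $2^{o(\nu)}$~\cite{IPZ}.

\begin{lemma}\label{lem:digit}
A digit-hard problem is not in P unless $\mathrm{FPT}=\mathrm{W}[1]$. Under ETH it cannot be solved in time $N^{o(\log N)}$, where $N$ is the length of the input.
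\end{lemma}
\begin{proof}
Given a graph on $\{1,\dots,D-1\}$, let every $C_{ij}$ be its edge relation. The solutions are the ordered $k$-cliques. So a polynomial-time algorithm would find $k$-cliques in time $2^{O(k)}D^{O(1)}$.

Given a graph with $\nu \geq 2$ vertices, let $k:=\lceil\sqrt{\nu}\rceil$, add isolated vertices until there are $k^2$, and split them into $k$ groups of size $k$. Let $D := 3^k+1$, so that the digits $1,\dots,D-1$ encode the maps from a group to three colours. Let $C_{ij}$ consist of the pairs that properly colour the union of the groups $i$ and $j$. The solutions are the proper $3$-colourings. The reduction produces an input of length $N \leq 2^{O(\sqrt{\nu})}$, and $N^{o(\log N)} \leq 2^{o(\nu)}$.
\end{proof}

\section{Paths on a Parabola}
\label{sect:parabola}
Fix a digit instance $\mathcal I$ and an integer
\begin{equation}\label{eq:M}
M \geq M_0(k,D) := 100\,k^6D^4\,9^k .
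\end{equation}
Let $m_j := M^{k-j}$, and let $\val(z) := \sum_j m_jz_j$ be the number with the digits $z_1,\dots,z_k$ in base $M$. We would like a path to guess $z$ and to have the weights $\val(z)$ and $\val(z)^2$. The difficulty is that a vertex of a small graph can store only a few digits, whereas $\val(z)^2$ contains all products $z_hz_j$. So the path will guess every digit many times and store only a signed sum of its guesses. Inconsistent guesses will put it strictly above the parabola.

\subsection{Words}
A \emph{letter} is one of the symbols $(+j)$ and $(-j)$ for $1 \leq j \leq k$. It has a \emph{sign} and the \emph{level} $j$. Let $W_0$ be the empty word, and let
$$W_j := W_{j-1}\,(+j)\,W_{j-1}\,(-j)\,W_{j-1}.$$
The word $W_j$ has length $3^j-1$, and on each level it has equally many letters of either sign. For $1 \leq h \leq j$ it begins with $W_{h-1}(+h)$ and ends with $(-h)W_{h-1}$.

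For $i<j$, the \emph{block} of $(i,j)$ is the word $(+i)^{D+1}(+j)(-j)(-i)^{D+1}$. Let $\gamma_1\cdots\gamma_r$ be the concatenation of all blocks, and put
$$W := W_k\,\gamma_1\,W_k\,\gamma_2\cdots\gamma_r\,W_k .$$
We have $r+1 \leq 2k^2D$, so the length $T$ of $W$ is at most $2k^2D\,3^k$. By~\eqref{eq:M},
\begin{equation}\label{eq:MT}
M \geq 24\,k^2T^2D^2 .
\end{equation}
Let $\sigma_p \in \{1,-1\}$ be the sign of the letter at position $p$ of $W$, and let $I_j$ be the set of positions of level $j$. Note that $|I_j| \geq 2$.

Every letter of level $j$ in $W$ is immediately preceded and followed by a copy of $W_{j-1}$. Hence, for $p \in I_j$ and $h<j$, the word $W$ has the following form around position $p$:
\begin{equation}\label{eq:around}
\cdots\; (-h)\;W_{h-1}\;(\pm j)\;W_{h-1}\;(+h)\;\cdots
\end{equation}

\subsection{Runs}
A \emph{run} is a tuple $y \in \{0,\dots,D\}^T$. Its \emph{register values} are $R_0 := 0$ and $R_p := R_{p-1}+\sigma_py_p$. Level $j$ is \emph{constant} in $y$ if all $y_p$ with $p \in I_j$ are equal; we then denote their common value by $z_j$.

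For $p \in I_j$ and $h<j$, let $p' := p-3^{h-1}$ and $p'' := p+3^{h-1}$ be the positions of the letters $(-h)$ and $(+h)$ in~\eqref{eq:around}. Define
$$X_{p,h} := \sigma_p\big(R_{p''}^2-R_{p''-1}^2+R_{p'}^2-R_{p'-1}^2\big).$$

\begin{lemma}\label{lem:product}
We always have $|X_{p,h}| \leq 4TD^2$. If the levels $1,\dots,h$ are constant, then $X_{p,h}=2y_pz_h$.
\end{lemma}
\begin{proof}
The register values are bounded by $TD$ in absolute value, and consecutive ones differ by at most $D$. This gives the first statement. If the levels $1,\dots,h$ are constant, then a copy of $W_{h-1}$ has no net effect on the register. So~\eqref{eq:around} shows that
$$R_{p''-1}=R_p,\qquad R_{p''}=R_p+z_h,\qquad R_{p'}=R_{p-1},\qquad R_{p'-1}=R_{p-1}+z_h .$$
Therefore $X_{p,h}=2\sigma_p(R_p-R_{p-1})z_h=2y_pz_h$.
\end{proof}

The \emph{weights} of a run are
\begin{align*}
a(y) & := \sum_{j=1}^k \frac{1}{|I_j|}\sum_{p \in I_j} m_jy_p, &
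b(y) & := \sum_{j=1}^k \frac{1}{|I_j|}\sum_{p \in I_j}\Big(m_j^2y_p^2+\sum_{h<j}m_hm_jX_{p,h}\Big).
\end{align*}

\begin{lemma}\label{lem:variance}
If all levels are constant in $y$, then $a(y)=\val(z)$ and $b(y)=a(y)^2$. Otherwise, $b(y) \geq a(y)^2+1/M$.
\end{lemma}
\begin{proof}
Let $\bar y_j$ and $V_j$ be the mean and the variance of $y_p$ for uniformly chosen $p \in I_j$, and let $\bar X_{j,h}$ be the mean of $X_{p,h}$. Then $a(y)=\sum_j m_j\bar y_j$ and
\begin{equation}\label{eq:defect}
b(y)-a(y)^2=\sum_j m_j^2V_j+\sum_{h<j}m_hm_j\big(\bar X_{j,h}-2\bar y_j\bar y_h\big).
\end{equation}
By Lemma~\ref{lem:product}, the bracket is at most $6TD^2$ in absolute value. It is zero if the levels $1,\dots,h$ are constant, regardless of the other levels. This proves the first statement.

Now let $i$ be the smallest level that is not constant. At least $|I_i|-1$ unordered pairs of positions in $I_i$ carry different integers, so
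$$V_i=\frac{1}{|I_i|^2}\sum_{\{p,q\}\subseteq I_i}(y_p-y_q)^2 \geq \frac{|I_i|-1}{|I_i|^2} \geq \frac{1}{2T}.$$
In the second sum of~\eqref{eq:defect} only the terms with $i \leq h<j$ remain, and for these we have $m_hm_j \leq m_i^2/M$. Using~\eqref{eq:MT} we obtain
$$b(y)-a(y)^2 \geq m_i^2\Big(\frac{1}{2T}-\frac{6k^2TD^2}{M}\Big) \geq \frac{1}{4T} \geq \frac1M . \qedhere$$
\end{proof}

\subsection{The Graph}
A directed graph is \emph{layered} if its vertices are partitioned into a sequence of columns such that every edge goes from one column to the next.

\begin{proposition}\label{prop:parabola}
Given $\mathcal I$ and $M \geq M_0(k,D)$, one can compute in time $M^{O(1)}$ a layered planar graph $G$ of maximum degree four, with vertices $s,t$ and rational edge weights $a \geq 0$ and $b$, such that the following hold.
\begin{enumerate}
\item For every solution $z$ of $\mathcal I$ there is an $s$-$t$ path $P$ with $a(P)=\val(z)$ and $b(P)=a(P)^2$.
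\item Every $s$-$t$ path $P$ satisfies $b(P) \geq a(P)^2$. If $b(P)<a(P)^2+1/M$, then $a(P)=\val(z)$ for a solution $z$ of $\mathcal I$.
\end{enumerate}
The graph has at least $3^kD$ vertices and an $s$-$t$ path. The weights have absolute value at most $M^{O(k)}$ and a common denominator of at most $M^k$.
\end{proposition}
\begin{proof}
By collecting the terms that come from the $X_{p,h}$ we can write
$$b(y)=\sum_{j}\sum_{p \in I_j}\frac{m_j^2}{|I_j|}\,y_p^2+\sum_{p=1}^T\varphi_pR_p^2$$
with coefficients $\varphi_p$ that do not depend on the run.

The vertices of $G$ are the pairs of integers $(c,R)$ with $0 \leq c \leq TD$ and $|R| \leq TD$, and $s:=(0,0)$, $t:=(TD,0)$. Position $p \in I_j$ is responsible for the $D$ columns $c=(p-1)D+d$ with $1 \leq d \leq D$. For each of them and each $R$ there are two edges, as far as their endpoints exist:
\begin{itemize}
\item a \emph{flat} edge from $(c-1,R)$ to $(c,R)$ with $a=b=0$;
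\item a \emph{slanted} edge from $(c-1,R)$ to $(c,R+\sigma_p)$ with $a=m_j/|I_j|$ and $b=(2d-1)m_j^2/|I_j|$.
\end{itemize}
The slanted edges between two columns are parallel, so the straight-line drawing has no crossings. We then change $b$ in two ways. First, we add $\varphi_pR^2$ to the edges that enter $(pD,R)$. Second, for $i<j$ let $p_{ij}$ be the position in $W$ of the letter $(+j)$ of the block of $(i,j)$. We add a \emph{penalty} of $1$ to the edges that enter $(p_{ij}D,R)$, unless $R=(D+1)z+z'$ for some $(z,z') \in C_{ij}$.

An $s$-$t$ path $P$ defines a run $y$, where $y_p$ is the number of slanted edges of $P$ that belong to position $p$. The path passes through the vertices $(pD,R_p)$, and $a(P)=a(y)$. A sum of $y_p$ distinct positive odd numbers is at least $y_p^2$, with equality for the smallest ones. So $b(P)$ is at least $b(y)$ plus the penalties on $P$. Equality holds if at every position $P$ takes its slanted edges first.

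If all levels of $y$ are constant, then neither a copy of $W_k$ nor a complete block has a net effect on the register. Hence $R_T=0$ and $R_{p_{ij}}=(D+1)z_i+z_j$. In this case $P$ is free of penalties if and only if $z$ is a solution. Both (1) and (2) now follow from Lemma~\ref{lem:variance}.

The flat edges with $R=0$ form an $s$-$t$ path. The number $\prod_j|I_j| \leq M^k$ is a common denominator of the weights, and the other bounds are immediate from the construction.
\end{proof}

\section{A Lower Bound for Reliable Paths}
\label{sect:paths}
It remains to map the parabola to a level curve of each objective function. For the product this can only be done approximately, but the error is smaller than the gap.

\begin{theorem}\label{thm:paths}
\textsc{Reliable Path}, \textsc{Mean-Risk Path}, and \textsc{Product Path} are digit-hard. In particular, they are not in P unless $\mathrm{FPT}=\mathrm{W}[1]$, and under ETH they cannot be solved in time $n^{o(\log n)}$ on graphs with $n$ vertices. This holds for planar graphs of maximum degree four, directed acyclic or undirected, with weights of $O(\log^2 n)$ bits.
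\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:parabola} with $M=M_0(k,D)$. Multiply $a$ by the common denominator and $b$ by its square. Then $b(P)-a(P)^2$ is a non-negative integer for every directed $s$-$t$ path $P$, and it is zero for some $P$ if and only if $\mathcal I$ has a solution.

All directed $s$-$t$ paths have the same number $L$ of edges. If directions are ignored, then every additional $s$-$t$ path has at least $L+1$ edges; call such a path \emph{long}. Let the integer $B \geq 1$ bound $|a|$ and $|b|$ on all edges and on all directed paths, and put $K:=4L^2B^2$.

\medskip
{\bf Reliable and mean-risk paths.} Define
$$\mu_e := K+a_e,\qquad \tau_e := K^2/L-2Ka_e+b_e,\qquad \Delta := (L+1)K .$$
These are positive integers because $K^2/L \geq 4KB$. A directed $s$-$t$ path satisfies
$$\mu(P)=LK+a(P),\qquad \tau(P)=\big(K-a(P)\big)^2+\big(b(P)-a(P)^2\big).$$
Since $a(P)<K$, we have $\mu(P)+\sqrt{\tau(P)} \geq \Delta$, with equality if and only if $b(P)=a(P)^2$. A long path has $\mu(P) \geq \Delta$ and $\tau(P)>0$, so it is not a solution. Note that every directed $s$-$t$ path meets the deadline in expectation, so the instance is in the range of the algorithm of~\cite{NKBM}.

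\medskip
{\bf Product paths.} Define
$$\mu_e := K/L+a_e,\qquad \tau_e := K^2/L-Ka_e+b_e,\qquad \Delta := K^3+K/2 .$$
Again these are positive integers. For a directed $s$-$t$ path, writing $a,b$ for $a(P),b(P)$,
$$\mu(P)\tau(P)=(K+a)(K^2-Ka+b)=K^3+K(b-a^2)+ab .$$
Since $|ab| \leq K/4$, this is at most $\Delta$ if and only if $b=a^2$. For a long path we have $\mu(P) \geq K+1$ and $\tau(P) \geq (L+1)(K^2/L-2KB) \geq K^2$, so the product exceeds $\Delta$.

\medskip
The reductions take time $M^{O(1)}=2^{O(k)}D^{O(1)}$. Since $n \geq 3^kD$, we have $k=O(\log n)$ and $\log M=O(\log n)$. So the weights have $O(k\log M)=O(\log^2n)$ bits and the input has length $n^{O(1)}$. Lemma~\ref{lem:digit} gives the remaining statements.
\end{proof}

The theorem also holds for the objective $\mu(P)+c\sqrt{\tau(P)}$ with any fixed positive rational $c=c_1/c_2$: multiply $\mu$ and $\Delta$ by $c_1$, and $\tau$ by $c_2^2$.

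\section{An Algorithm for Fractional-Linear Constraints}
\label{sect:alg}
Let $\Phi$ be an instance of \MSAT\ with $n$ variables and length $N$. We view $\Phi$ as a directed graph on the $2n$ literals. A constraint $w \leq f(u)$ is an edge from $u$ to $w$ with label $f$. It is equivalent to its \emph{mirror}, the edge from $-w$ to $-u$ with label $c \mapsto -f^{-1}(-c)$, and we add all mirrors to the graph. The interval of the variable $v$ is written as $[-r_{-v},r_v]$.

A \emph{relaxed solution} is a real vector $h$, indexed by the literals, such that $h \leq r$ and $h_w \leq f(h_u)$ for every edge. The solutions of $\Phi$ are the relaxed solutions with $h_{-u}=-h_u$ for all $u$. A \emph{box} is a relaxed solution with $h_u+h_{-u} \geq 0$ for all $u$. Because of the median, it is always safe to restrict the search to a box.

\begin{lemma}\label{lem:median}
If $\Phi$ is satisfiable and $h$ is a box, then $\Phi$ has a solution $x \leq h$.
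\end{lemma}
\begin{proof}
Let $h^*_u := -h_{-u}$. Then $h^* \leq h$. The vector $h^*$ satisfies every edge because $h$ satisfies its mirror. If $x'$ is a solution, then $x := \median(h^*,x',h)$ satisfies every edge as well. Moreover, $x \leq h \leq r$ and $x_{-u}=\median(-h_u,-x'_u,-h^*_u)=-x_u$.
\end{proof}

\subsection{Residues}
The \emph{residue} $f_P$ of a walk $P$ is the composition of its labels, with the first label applied first. A \emph{path} is a walk without repeated literals; it may be empty. Let $L$ be the smallest power of two with $L \geq 2n$. Let $F_{u,w}$ be the pointwise minimum of the residues of all walks from $u$ to $w$ with at most $L$ edges, or $+\infty$ if there is none. Every solution $x$ satisfies $x_w \leq F_{u,w}(x_u)$. Hence $x_u$ lies in
$$A_u := \{c \in [-r_{-u},r_u] \mid c \leq F_{u,u}(c) \text{ and } c \leq F_{-u,u}(-c)\}.$$
This set is a finite union of closed intervals, some of which may be points. Let $E_u$ be the set of the right endpoints of its connected components.

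\begin{lemma}\label{lem:residues}
All $F_{u,w}$ and all $A_u$ can be computed in time $N^{O(1)}n^{O(\log n)}$. The elements of $E_u$ are roots of non-zero integer polynomials of degree at most two and size $N^{O(1)}$.
\end{lemma}
\begin{proof}
We use repeated squaring, as in Gusfield's bound~\cite{Gusfield}. Let $F^{\ell}_{u,w}$ be the minimum over the walks with at most $\ell$ edges. As the labels are increasing, $F^{2\ell}_{u,w}=\min_{v}F^{\ell}_{v,w}\circ F^{\ell}_{u,v}$, where $v$ ranges over the literals. Two distinct fractional-linear maps agree in at most two points, so $F^1_{u,w}$ has $N^{O(1)}$ pieces.

Suppose that all $F^\ell$ have at most $p$ pieces. A composition of two of them has at most $2p$ pieces. The breakpoints of $2n$ such compositions cut the line into at most $4np$ intervals, and on each interval their minimum has at most $4n^2$ pieces. So each of the $\log_2L$ rounds multiplies the number of pieces by at most $16n^3$.

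Every piece is a composition of at most $L$ pieces of labels, so its coefficients have size $N^{O(1)}$. At a breakpoint, two distinct pieces agree. An endpoint of $A_u$ is an endpoint of $[-r_{-u},r_u]$, a breakpoint up to sign, or an isolated solution of an equation $c=g(c)$ or $c=g(-c)$ for a piece $g$. All these numbers have the stated form, and they can be compared in polynomial time.
\end{proof}

\subsection{Propagation}
The procedure in Figure~\ref{fig:propagate} is the counterpart of the procedure with the same name in~\cite{BM}. The sets $A_u$ allow it to skip any number of traversals of a cycle in one step.

\begin{figure}[h]
\fbox{
\begin{tabular}{l}
// Input: a vector $h \leq r$. \\
// If an element requested in line 01 or 04 does not exist, answer `No'. \\
01: For all $u$, replace $h_u$ by the largest $c \in A_u$ with $c \leq h_u$. \\
02: Repeat \\
03: \hspace{.4cm} For all $w$, let $\beta_w$ be the minimum of $h_w$ and of $f(h_u)$ \\
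\hspace{1.4cm} over all edges from some $u$ to $w$ with label $f$. \\
04: \hspace{.4cm} For all $w$, replace $h_w$ by the largest $c \in A_w$ with $c \leq \beta_w$. \\
05: until $h$ does not change. \\
06: If $h$ is a box, return $h$. Otherwise answer `No'.
\end{tabular}
}
\caption{The procedure PROPAGATE for fractional-linear constraints.}
\label{fig:propagate}
\end{figure}

\begin{lemma}\label{lem:propagate}
PROPAGATE either answers `No' or returns a box below its input. It does not answer `No' if $\Phi$ has a solution below the input. It performs $O(n(1+\sum_u|E_u|))$ rounds. Every value of $h_w$ has the form $f_P(c)$, where $P$ is a path and $c$ is an entry of the input or belongs to some $E_u$.
\end{lemma}
\begin{proof}
The first statement is clear. A solution $x$ below the input stays below $h$, since it satisfies all edges and $x_u \in A_u$. So all requested elements exist. The final vector satisfies all edges, and $h_u+h_{-u} \geq x_u+x_{-u}=0$. This proves the second statement.

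Call a change of $h_w$ in line 04 a \emph{jump} if the new value is smaller than $\beta_w$. The new value then belongs to $E_w$. As the values decrease, there are at most $\sum_u|E_u|$ jumps.

A change in round $i$ that is not a jump sets $h_w$ to $f(h_u)$ for some edge. If $i>1$, then $h_u$ was changed in round $i-1$, since otherwise this edge would have been satisfied already. Going backwards we find a walk along which the value was passed on exactly, starting at a jump or at a value from line 01. This walk is a path. For otherwise it contains a closed walk $C$ with at most $2n$ edges at some literal $u$, which maps a value $c$ of $h_u$ to a later and smaller value. Then $F_{u,u}(c) \leq f_C(c)<c$, contrary to $c \in A_u$.

So the walk has fewer than $2n$ edges. Hence, if round $i \geq 2n$ changes $h$, then one of the rounds $i-2n+1,\dots,i$ contains a jump. The last two statements follow.
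\end{proof}

\subsection{Fixing a Variable}
The next lemma gives a list of values for a variable that is guaranteed to contain a good one.

\begin{lemma}\label{lem:candidates}
Let $\Phi$ be satisfiable, let $h$ be a box, and let $v$ be a variable. Then there is a solution $x \leq h$ such that $x_v=F_{u,v}(c)$ for some literal $u$ and some $c \in E_u \cup \{h_u\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:median} and compactness there is a solution $x \leq h$ with largest $x_v$. Call an edge \emph{tight} if $x$ satisfies it with equality; the mirror of a tight edge is tight. Let $U$ be the set of literals that have a path of tight edges to $v$. For $u \in U$ we have $x_v=F_{u,v}(x_u)$. So it suffices to find $u \in U$ with $x_u \in E_u \cup \{h_u\}$. Suppose that there is none. Then for each $u \in U$, all numbers slightly larger than $x_u$ belong to $A_u$ and are below $h_u$.

We have $-v \notin U$. Otherwise $x_v=F_{-v,v}(-x_v)$, so no number larger than $x_v$ belongs to $A_v$. It follows that $U \cap -U=\emptyset$: if $u,-u \in U$, then the mirror of a tight path from $u$ to $v$ leads from $-v$ to $-u$, and hence $-v \in U$.

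For small $\eta>0$ and $u \in U$ let
$$x'_u := \max\{f_P^{-1}(x_v+\eta) \mid P \text{ a tight path from $u$ to $v$}\},\qquad x'_{-u} := -x'_u ,$$
and let $x'$ agree with $x$ on the other literals. Then $x'_u>x_u$ for $u \in U$, and $x'$ tends to $x$ as $\eta \to 0$. So for small $\eta$ we have $x' \leq h$, and $x'$ satisfies the edges that are not tight. Let $e$ be a tight edge from $u$ to $w$ with label $f$.
\begin{itemize}
\item Suppose that $w \in U$, and hence $u \in U$. Let $P$ attain the maximum for $w$. If $u$ is not on $P$, then $eP$ is a tight path and $x'_u \geq f^{-1}(x'_w)$. Otherwise split $P$ at $u$ into $P_1$ and $P_2$, and let $c := f_{P_2}^{-1}(x_v+\eta)$. Then $x_u<c \leq x'_u$, so $c \in A_u$. Applying the definition of $A_u$ to the closed walk $eP_1$ gives $c \leq f_{P_1}(f(c))$. Hence $x'_w=f_{P_1}^{-1}(c) \leq f(c) \leq f(x'_u)$.
\item If $u \in -U$, then the previous case applies to the mirror of $e$.
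\item Otherwise $x'_w \leq x_w=f(x_u) \leq f(x'_u)$.
\end{itemize}
So $x' \leq h$ is a solution with $x'_v>x_v$, a contradiction.
\end{proof}

The algorithm is shown in Figure~\ref{fig:main}. Like the algorithm of Even, Itai, and Shamir~\cite{EIS} for Boolean 2-SAT, it never revises a choice that has survived propagation.

\begin{figure}[h]
\fbox{
\begin{tabular}{l}
// Input: an instance $\Phi$ of \MSAT. \\
01: Compute all $F_{u,w}$, $A_u$, and $E_u$. \\
02: Let $h := \text{PROPAGATE}(r)$. If the answer is `No', answer `No'. \\
03: For each variable $v$ do \\
04: \hspace{.4cm} For all literals $u$ and $c \in E_u \cup \{h_u\}$ with $d := F_{u,v}(c) \in [-h_{-v},h_v]$: \\
05: \hspace{.8cm} call PROPAGATE on $h$ with $h_v$ replaced by $d$ and $h_{-v}$ by $-d$. \\
06: \hspace{.4cm} If all calls answer `No', answer `No'. \\
07: \hspace{.4cm} Otherwise replace $h$ by one of the returned boxes. \\
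08: Return $h$.
\end{tabular}
}
\caption{An algorithm for \MSAT.}
\label{fig:main}
\end{figure}

\medskip
{\bf Correctness.}
From line 02 on, $h$ is a box, and it only decreases. After the iteration for $v$ we have $h_v+h_{-v}=0$, and this remains true. So a vector returned in line 08 is a solution. Conversely, suppose that $\Phi$ is satisfiable. By Lemma~\ref{lem:propagate}, line 02 succeeds. In each iteration, Lemma~\ref{lem:candidates} provides a value $d$ from line 04 and a solution $x \leq h$ with $x_v=d$. The call for this $d$ succeeds, again by Lemma~\ref{lem:propagate}. \qed

\medskip
{\bf Running time.}
By Lemmas~\ref{lem:residues} and~\ref{lem:propagate} there are $N^{O(1)}n^{O(\log n)}$ calls, each with at most that many rounds. Each of the $n$ iterations applies $O(n)$ further labels to a number. So every number arises from an entry of $r$ or an element of some $E_u$ by $O(n^2)$ applications of labels and changes of sign. It is therefore algebraic of degree at most two and has size $N^{O(1)}$. \qed

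\begin{theorem}\label{thm:alg}
Instances of \MSAT\ with $n$ variables and length $N$ can be solved in time $N^{O(1)}n^{O(\log n)}$.
\end{theorem}

\section{Limits of Tractability for Median-Closed Constraints}
\label{sect:limits}
In Section~\ref{sect:paths} we asked for one path that touches the parabola. A system of constraints asks for one point $x$ that is not excluded by \emph{any} path. So we now use paths to exclude the non-solutions, and also all numbers that do not encode a tuple of digits.

\subsection{Excluding Intervals}
If the edges of a graph carry polynomials $q_e$, then $q_P$ denotes their sum along the path $P$.

\begin{lemma}\label{lem:exclude}
Given a proper digit instance $\mathcal I$, one can compute in time $2^{O(k)}D^{O(1)}$ an acyclic graph $H$ with source $s$ and sink $t$, and integer polynomials $q_e$ on its edges, such that the following hold.
\begin{enumerate}
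\item One polynomial has the form $\kappa x^2$, and all others have degree at most one.
\item If $\mathcal I$ has a solution, then there is an $x \in [1,2]$ with $q_P(x) \geq 1$ for all $s$-$t$ paths $P$.
\item If $\mathcal I$ has no solution, then for every $x \in [1,2]$ some $s$-$t$ path $P$ satisfies $q_P(x) \leq -1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M := M_0(k,D)$ and $\theta := (D+1)/M$. For $0 \leq j \leq k$ let $Z_j$ be the set of the numbers $\sum_{i \leq j}z_iM^{j-i}$ with $z_i \in \{0,\dots,D\}$; in particular $Z_0=\{0\}$. For $i<i'$ let $Y_{ii'} \subseteq Z_k$ consist of the numbers $\val(z)$ with $(z_i,z_{i'}) \notin C_{ii'}$. A \emph{test} is a triple of one of the following two kinds:
\begin{itemize}
\item $(j,Z_j,d)$, with $0 \leq j \leq k$ and $d \in \{D+1,\dots,M\}$;
\item $(k,Y_{ii'},d)$, with $i<i'$ and $d \in \{0,\dots,D+1\}$.
\end{itemize}
For a test $(j,Z,d)$ and $x \in [1,2]$ we write $\xi := x-1$ and $u := M^j\xi-d/M$. The \emph{distance} of the test at $x$ is $\dist(u,Z)$, which is $\infty$ if $Z$ is empty.

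\medskip
{\bf Claim 1.} If $z$ is a solution, then all tests have distance at least $1/M$ at the point with $\xi=(\val(z)+1/M)/M^k$.

All digits of $z$ lie in $\{1,\dots,D-1\}$, so the fractional part of $M^j\xi$ lies in $[1/M,D/M]$ for $0 \leq j \leq k$. For a test of the first kind, $u$ therefore has distance at least $1/M$ from every integer. For a test of the second kind, $|u-\val(z)| \leq \theta \leq 1-1/M$, and the integer $\val(z)$ is not in $Y_{ii'}$.

\medskip
{\bf Claim 2.} If there is no solution, then at every $x \in [1,2]$ some test has distance at most $1/(2M)$.

Suppose that this fails at $x$. The tests of the first kind give $M^j\xi \notin Z_j+[\theta,1]$ for all $j$. We show by induction that $M^j\xi \in Z_j+[0,\theta)$. For $j=0$ this holds because $\xi \in [0,1]$. If it holds for $j-1$, then $M^j\xi \in MZ_{j-1}+[0,D+1)=Z_j+[0,1)$, and so it holds for $j$. Thus $M^k\xi \in \val(z)+[0,\theta)$ for a tuple $z$ of digits. This tuple violates some $C_{ii'}$, so a test of the second kind has distance at most $1/(2M)$, a contradiction.

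\medskip
For every test with $j \geq 1$, the set $Z$ encodes the solutions of a digit instance with $j$ variables. Since $M \geq M_0(j,D)$, Proposition~\ref{prop:parabola} gives a weighted graph for this instance. For $j=0$ we take one edge with $a=b=0$. For a source-sink path $P$ in the graph of the test, let
\begin{align*}
Q_P(x) & := M^{2(k-j)}\Big(b(P)-2a(P)u+u^2-\frac{1}{2M^2}\Big) \\
& \phantom{:}= M^{2(k-j)}\Big(\big(b(P)-a(P)^2\big)+\big(u-a(P)\big)^2-\frac{1}{2M^2}\Big).
\end{align*}
If the test has distance at least $1/M$, then $Q_P(x) \geq 1/(2M^2)$ for all $P$, by item (2) of the proposition. If it has distance at most $1/(2M)$, then $Q_P(x) \leq -1/(4M^2)$ for some $P$, by item (1).

The coefficient of $x^2$ in $Q_P$ is $M^{2k}$ for all tests. We build $H$ from one copy of the graph of each test, and identify their sources. An edge $e$ of such a copy gets the polynomial $M^{2(k-j)}(b_e-2a_eu)$. Its sink is joined to a common new vertex by an edge with the polynomial $M^{2(k-j)}(u^2-1/(2M^2))-M^{2k}x^2$, which has degree at most one. This vertex is joined to $t$ by an edge with the polynomial $M^{2k}x^2$. The sums along the $s$-$t$ paths of $H$ are then the polynomials $Q_P$. Finally we multiply all polynomials by $4M^2$ and by a common denominator of their coefficients. Items (2) and (3) follow from the two claims. There are $M^{O(1)}$ tests, so the construction takes time $M^{O(1)}$.
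\end{proof}

\subsection{From Sums to Residues}
For maps close to the identity, composition is approximately addition. This has been used before to turn parametric into time-dependent shortest paths~\cite{FHS}. Let $J := [1/2,3]$, and let $\varepsilon>0$ be small. To an integer polynomial $q$ of one of the following two types we associate a fractional-linear map $g$:
\begin{align*}
q(x) & = \alpha+\beta x, & g(x) & := x+\varepsilon q(x); \\
q(x) & = c(x+\sigma)^2 \text{ with } \sigma \in \{0,1\}, & g(x) & := \Big(\frac{1}{x+\sigma}-\varepsilon c\Big)^{-1}-\sigma .
\end{align*}
In the second case $g(x)=x+\varepsilon q(x)/(1-\varepsilon c(x+\sigma))$.

\begin{lemma}\label{lem:compose}
Let $H$ be an acyclic graph with $m$ edges that carry polynomials $q_e$ of these two types, and suppose that every vertex is reachable from $s$. One can compute in polynomial time a number $\varepsilon=2^{-\ell}$ for which the maps $g_e$ are increasing on $J$ and the formula
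$$1 \leq x_s \leq 2 \;\wedge\; x_s \leq x_t \;\wedge \bigwedge_{v}x_v \in J \;\wedge \bigwedge_{e=(v,w)}x_w \leq g_e(x_v)$$
has the following properties. It is satisfiable if $H$ satisfies the conclusion of Lemma~\ref{lem:exclude}(2), and it is unsatisfiable if $H$ satisfies the conclusion of Lemma~\ref{lem:exclude}(3).
\end{lemma}
\begin{proof}
Let $C \geq 1$ be an integer that bounds all $|q_e|$ and $|q_e'|$ on $J$, and that is at least $128c^2$ for every polynomial of the second type. Choose $\varepsilon \leq 1/(4m^2C^2)$. Then $4\varepsilon|c| \leq 1/2$, every $g_e$ is increasing on $J$, and
$$|g_e(x)-x-\varepsilon q_e(x)| \leq C\varepsilon^2 \qquad\text{for } x \in J.$$
In particular $g_e$ moves a point of $J$ by at most $2C\varepsilon$. Start at $x \in [1,2]$ and apply the maps along a path $P$. All intermediate values are within distance $2mC\varepsilon \leq 1/2$ of $x$, so they lie in $J$. The residue $g_P$ therefore satisfies
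$$|g_P(x)-x-\varepsilon q_P(x)| \leq m\,(C\varepsilon^2+\varepsilon C\cdot2mC\varepsilon) \leq 3m^2C^2\varepsilon^2<\varepsilon .$$
So $g_P(x)>x$ if $q_P(x) \geq 1$, and $g_P(x)<x$ if $q_P(x) \leq -1$.

Suppose that $q_P(x) \geq 1$ for all $s$-$t$ paths. Let $x_v$ be the minimum of $g_P(x)$ over the paths from $s$ to $v$. Then $x_s=x<x_t$, and the other conjuncts hold as well. Conversely, every solution satisfies $x_s \leq x_t \leq g_P(x_s)$ for all $s$-$t$ paths $P$. So no such path has $q_P(x_s) \leq -1$.
\end{proof}

\begin{theorem}\label{thm:constraints}
\MSAT\ is digit-hard, even if all constraints but one are linear inequalities in two variables. In particular, it is not in P unless $\mathrm{FPT}=\mathrm{W}[1]$, and under ETH it cannot be solved in time $N^{o(\log N)}$.
\end{theorem}
\begin{proof}
Take the graph from Lemma~\ref{lem:exclude}, delete the vertices that are not reachable from $s$, and apply Lemma~\ref{lem:compose}. Only one of the maps $g_e$ is not affine. We turn it into an element of $\mathcal M$ by continuing it with slope one outside of $J$, which does not change the solutions. Now apply Lemma~\ref{lem:digit}.
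\end{proof}

\subsection{A Finite Language}
Let $\Gamma$ be the structure on $[0,\infty]$ with the relations $x \leq y$, $y=x+1$, $y=2x$, and $y=1/x$, where $\infty+1=2\cdot\infty=1/0=\infty$ and $1/\infty=0$. All four relations are median-closed. The map $x \mapsto x/(1+x)$ is an isomorphism from $\Gamma$ to the semialgebraic structure
\begin{equation}\label{eq:unit}
\Big([0,1];\; x \leq y,\; y=\frac{1}{2-x},\; y=\frac{2x}{1+x},\; y=1-x\Big).
\end{equation}

\begin{corollary}\label{cor:intermediate}
$\Csp(\Gamma)$ is digit-hard, belongs to NP, and can be solved in time $N^{O(\log N)}$. Hence, under ETH, it is neither in P nor NP-hard.
\end{corollary}
\begin{proof}
Each equation in~\eqref{eq:unit} is a conjunction of two constraints of \MSAT, after the maps have been continued with slope one outside of their domains. So the time bound follows from Theorem~\ref{thm:alg}, and membership in NP follows from Stade's theorem that \MSAT\ is in NP~\cite{Stade}.

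For hardness, take the graph from the proof of Theorem~\ref{thm:constraints} and double all its polynomials. Replace every edge whose polynomial has degree at most one by a path of three edges, according to
$$2(\alpha+\beta x)=(2\alpha-\beta)-\beta x^2+\beta(x+1)^2 .$$
Now every polynomial is a constant or of the second type, and Lemma~\ref{lem:compose} applies. Each map $g_e$ is a composition of inversions and of translations by dyadic rationals. For arguments in $J$ all intermediate values are non-negative and finite.

It remains to express the formula of Lemma~\ref{lem:compose} in $\Gamma$, using polynomially many auxiliary variables. The atom $x=1/x$ defines the constant $1$, from which we get $1/2$, $2$, and $3$. Halving is doubling with the two variables exchanged. For an integer $i$, the relation $y=x+2^i$ is expressed by $2^{-i}y=2^{-i}x+1$, with $O(|i|+1)$ atoms. A translation by a positive dyadic rational is a composition of such translations, one for each binary digit equal to one. A translation by a negative one is obtained by exchanging the variables. This proves that $\Csp(\Gamma)$ is digit-hard.

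Under ETH the problem is not in P, by Lemma~\ref{lem:digit}. If it were NP-hard, then 3-SAT could be solved in quasi-polynomial time, which also contradicts ETH.
\end{proof}

\section{Conclusion and Open Problems}
\label{sect:open}
Under ETH, the optimal running time for reliable, mean-risk, and minimum-product paths is $n^{\Theta(\log n)}$. The same is true for median-closed fractional-linear constraints, where one hyperbola added to a system of linear two-variable inequalities already causes the hardness.

We have not tried to optimise the constant in the exponent. It would be interesting to determine it under the strong exponential time hypothesis.

The non-linear constraint in Theorem~\ref{thm:constraints} defines a non-convex region. This suggests classifying the finite median-closed fractional-linear languages according to whether their CSP is in P or digit-hard. A concrete case that our reduction does not cover is
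$$\Csp\big([0,\infty];\; x \leq y,\; y=x+1,\; y=1/x\big),$$
since we used doubling to express small translations. Theorem~\ref{thm:alg} applies to this problem, but we do not know whether it is in P.

\end{document}
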